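\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Boolean algebras of subspaces]{Strongly closed Boolean algebras of subspaces and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a strongly closed Boolean algebra of subspaces of a separable
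Hilbert space that is left invariant only by the scalar operators. This settles
in the negative the strongly closed form of Halmos's ninth problem, raised by
Conway in 1973. More generally, every separably acting unital weak* closed
operator algebra is isomorphic to the algebra of such a lattice. We also show
that the complete Boolean algebras that occur as subspace lattices on separable
Hilbert spaces are precisely the separable Maharam algebras, and that all the
atomless ones occur as transitive lattices.
\end{abstract}

\maketitle

\section{Introduction}

Reflexive lattices were introduced by P. R. Halmos \cite{h10}, \cite{href} in
order to describe the families of subspaces that arise as the invariant
subspaces of a set of operators. By a \emph{subspace lattice} on a Hilbert space
$H$ we mean a family $\cl L$ of closed subspaces that contains $\{0\}$ and $H$
and is closed under arbitrary intersections and closed linear spans. One writes
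$\Alg\cl L$ for the algebra of all bounded operators leaving each member of
$\cl L$ invariant, and $\Lat\cl A$ for the lattice of invariant subspaces of a
set $\cl A$ of operators. The lattice $\cl L$ is \emph{reflexive} if
$$\cl L = \Lat\Alg\cl L.$$
At the opposite extreme, it is \emph{transitive} if $\Alg\cl L = \bb C I$, in
which case $\Lat\Alg\cl L$ consists of all closed subspaces of $H$.

The classical sufficient conditions for reflexivity involve distributivity.
Halmos \cite{href} proved that atomic Boolean subspace lattices are reflexive,
and W. E. Longstaff \cite{lo} extended this to completely distributive lattices.
By the work of W. Arveson \cite{a} and K. R. Davidson \cite{d}, subspace lattices
whose orthogonal projections commute are reflexive as well. The ninth of Halmos's
ten problems \cite{h10} asked whether every complete Boolean algebra of subspaces
is reflexive. Now a reflexive lattice is \emph{strongly closed}, meaning that its
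projections form a closed set in the strong operator topology. J. B. Conway
\cite{c} answered Halmos's question by constructing, from a singular inner
function, a Boolean subspace lattice that is not strongly closed. As he pointed
out, this leads to the following form of the problem.

\begin{question}\label{q}
Is every strongly closed Boolean algebra of subspaces of a Hilbert space
reflexive?
\end{question}

To our knowledge, Question \ref{q} has remained open. We show that the answer is
negative, and that the lattice can even be transitive. The example is explicit.
Let $(r_k)_{k\in\bb N}$ be the Rademacher functions and let $H$ be the Hilbert
space of all $f\in L^2(0,1)$ with
\begin{equation}\label{eq_ex}
\|f\|_H^2 = \int_0^1 |f|^2 + \sum_{k=1}^{\infty} k\left|\int_0^1 f r_k\right|^2 < \infty .
\end{equation}
The subspaces $\{f\in H : f = 0 \text{ a.e. off } \alpha\}$, where $\alpha$ runs
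over the measurable sets, form a strongly closed Boolean algebra that is invariant
only for the scalars (Corollary \ref{c_main}). For comparison, Conway's lattice is
invariant for a compressed shift, while the classical transitive lattices of
\cite{h10} and \cite{hrr} are not distributive. A vector-valued version of
(\ref{eq_ex}) shows that $\Alg\cl L$ can be an arbitrary separably acting unital
dual operator algebra (Corollary \ref{c_all}). These results are proved in Section
\ref{s_sc}. They rest on a method, set out in Section \ref{s_gen}, for deforming a
subspace lattice by an unbounded operator.

Sections \ref{s_mah} and \ref{s_tr} return to the setting of Halmos's original
problem, where strong closedness is not assumed, and ask which Boolean algebras
occur. Commutative Boolean lattices on separable spaces are measure algebras, and
so is Conway's example. We prove that every separable Maharam algebra is
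isomorphic to a subspace lattice, and that the lattice can be chosen transitive if
the algebra is atomless. This applies to M. Talagrand's algebra \cite{t}, which
carries no non-zero countably additive measure.

In Section \ref{s_conv} we prove the converse statements. We thus obtain a
complete description, up to isomorphism, of the Boolean subspace lattices on
separable Hilbert spaces and of the transitive ones among them (Theorem
\ref{th_class}).

\section{The general setting}\label{s_gen}

Throughout, Hilbert spaces are complex and separable, subspaces are closed, and
$P_M$ is the orthogonal projection onto the subspace $M$. A subspace lattice is
\emph{Boolean} if it is distributive and complemented; it is then a complete
Boolean algebra. A \emph{realisation} of a complete lattice on a Hilbert space $H$
is an injective map $a\mapsto H_a$ into the subspaces of $H$ that sends $0$ to
$\{0\}$ and $1$ to $H$, and preserves arbitrary meets and joins. Its range is a
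subspace lattice, and we call the realisation transitive if this lattice is. We
write $P_a$ for $P_{H_a}$.

A sequence $(a_n)$ \emph{converges in order} to $a$ if
$\bigvee_k\bigwedge_{n\geq k}a_n = a = \bigwedge_k\bigvee_{n\geq k}a_n$.

\begin{lemma}\label{l_ord}
In any realisation, if $a_n\to a$ in order then $P_{a_n}\to P_a$ strongly.
\end{lemma}
\begin{proof}
The projection $P_{a_k}$ lies between the projections corresponding to
$\bigwedge_{n\geq k}a_n$ and $\bigvee_{n\geq k}a_n$. Both of these converge
monotonically to $P_a$.
\end{proof}

Let $K$ be a non-zero Hilbert space, let $E_k$, $F_k$, $k\in\bb N$, be mutually
orthogonal (possibly zero) projections on $K$, and let
$1\leq t_1\leq t_2\leq\cdots$. Let $G$ be the selfadjoint operator that equals
$t_k$ on $E_kK$, equals $t_k^{-1}$ on $F_kK$, and is the identity on the
orthogonal complement of all these spaces. Put
$$E^n = \sum_{k>n}E_k, \qquad F^n = \sum_{k>n}F_k, \qquad n\in \bb N.$$
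On $\ker E^n$ the operator $G$ is bounded by $t_n$. Hence $x\in\Dom G$ if and only
if $E^nx\in\Dom G$. The inverse $G^{-1}$ has the same form as $G$, with $E_k$ and
$F_k$ interchanged.

\begin{definition}
A subspace $M\subseteq K$ is \emph{$E$-full} if $E^nM = E^nK$ for some $n$, and
\emph{$F$-full} if $F^nM = F^nK$ for some $n$.
\end{definition}

\begin{lemma}\label{l_full}
If $M$ is $E$-full then $M\cap\Dom G$ is dense in $M$ and
$$\big(G(M\cap\Dom G)\big)^{\perp} = G^{-1}(M^{\perp}\cap\Dom G^{-1}).$$
\end{lemma}
\begin{proof}
By the Open Mapping Theorem there are $n$ and a bounded operator $R : E^nK\to M$
with $E^nRc = c$ for $c\in E^nK$. For $x\in M$ and $m\geq n$, put
$x_m = x - RE^mx\in M$. Then $E^nx_m = (E^n - E^m)x\in\Dom G$, so
$x_m\in\Dom G$. Since $x_m\to x$, the density follows.

Let $z$ be orthogonal to $G(M\cap\Dom G)$. If $c\in E^nK\cap\Dom G$ then
$Rc = c + (I-E^n)Rc$ belongs to $M\cap\Dom G$, and so
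$$|\sca{Gc,E^nz}| = |\sca{G(I-E^n)Rc,z}|\leq t_n\|R\|\|z\|\|c\|.$$
The restriction of $G$ to $E^nK$ is selfadjoint, so $E^nz\in\Dom G$ and hence
$z\in\Dom G$. The vector $Gz$ is orthogonal to $M\cap\Dom G$, and therefore to
$M$. This proves one inclusion, and the other is clear.
\end{proof}

\begin{theorem}\label{th_def}
Let $\cl L$ be a subspace lattice on $K$. Suppose that $M$ is $E$-full for every
$M\in\cl L$ other than $\{0\}$, and that $M^{\perp}$ is $F$-full for every
$M\in\cl L$ other than $K$. Set $K^G = K$ and
\begin{equation}\label{eq_MG}
M^G = G(M\cap\Dom G), \qquad M\in\cl L,\ M\neq K.
\end{equation}
Then $M\mapsto M^G$ is a realisation of $\cl L$ on $K$, and
\begin{equation}\label{eq_perp}
(M^G)^{\perp} = G^{-1}(M^{\perp}\cap\Dom G^{-1}), \qquad M\in\cl L,\ M\neq\{0\}.
\end{equation}
\end{theorem}
\begin{proof}
For $M\neq K$, Lemma \ref{l_full} applied to $G^{-1}$ and $M^{\perp}$ exhibits
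$M^G$ as an orthogonal complement, so $M^G$ is closed. Formula (\ref{eq_perp}) is
trivial for $M = K$ and is given by Lemma \ref{l_full} otherwise.

In computing the meet of a family we may discard the members equal to $K$. Since
$G$ is injective, (\ref{eq_MG}) then gives $\bigcap M_i^G = (\bigcap M_i)^G$.
In computing a join we may discard the members equal to $\{0\}$, and
(\ref{eq_perp}) gives $\bigcap (M_i^G)^{\perp} = ((\bigvee M_i)^G)^{\perp}$.
Finally, by Lemma \ref{l_full}, each $M\in\cl L$ is the closure of
$G^{-1}(M^G\cap\Dom G^{-1})$, so the map is injective.
\end{proof}

\section{Strongly closed Boolean lattices}\label{s_sc}

In this section we answer Question \ref{q}. Let $X = \{-1,1\}^{\bb N}$, with its
uniform product measure $m$ and coordinate functions $r_k$. Measurable sets are
identified modulo null sets, and $\fr M$ denotes the resulting measure algebra,
with the metric $m(\alpha\triangle\beta)$. The finite products of distinct $r_k$,
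including the empty product, are the \emph{Walsh functions}. They form an
orthonormal basis of $L^2(X)$.

Let $V$ be a non-zero Hilbert space and let $\cl A\subseteq\cl B(V)$ be a
reflexive algebra, that is, $\cl A = \Alg\Lat\cl A$. Choose a sequence $(N_k)$ in
$\Lat\cl A$ whose projections are strongly dense among those of $\Lat\cl A$. We
arrange that $\{0\}$ occurs in it and that every term is repeated infinitely
often. Then $\cl A = \Alg\{N_k : k\in\bb N\}$.

Put $K = L^2(X,V)$, and write $\hat f(k) = \int r_kf\,dm\in V$ for $f\in K$. Let
$H$ be the space of all $f\in K$ for which
$$\|f\|_H^2 = \|f\|_2^2 + \sum_{k=1}^{\infty}k\,\dist(\hat f(k),N_k)^2 < \infty.$$
For $\alpha\in\fr M$, set
$$K_{\alpha} = \{f\in K : f = 0 \text{ a.e. off }\alpha\}, \qquad H_{\alpha} = H\cap K_{\alpha}.$$
In the notation of Section \ref{s_gen}, take
$$E_kf = r_kP_{N_k}^{\perp}\hat f(k), \qquad F_k = 0, \qquad t_k = \sqrt{k+1}.$$
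Then $H = \Dom G$ and $\|f\|_H = \|Gf\|_2$. Thus $H$ is a Hilbert space and
$G : H\to K$ is unitary.

The next proof uses the almost orthogonality of a lacunary system on a set of
positive measure, an argument due to A. Zygmund \cite[Chapter V]{z}.

\begin{proposition}\label{p_real}
If $m(\alpha) > 0$ then $K_{\alpha}$ is $E$-full. Consequently,
$\alpha\mapsto H_{\alpha}$ is a realisation of $\fr M$ on $H$.
\end{proposition}
\begin{proof}
Consider the matrix $\Gamma_n = (\int_{\alpha}r_kr_l\,dm)_{k,l>n}$. The functions
$r_kr_l$, $k<l$, are orthonormal. By Bessel's inequality, the Hilbert--Schmidt
norm of $\Gamma_n - m(\alpha)I$ tends to zero, so $\Gamma_n$ is invertible for
some $n$. Given a square summable sequence $v = (v_k)_{k>n}$ in $V$, let
$w = (\Gamma_n^{-1}\otimes I)v$ and $f = \chi_{\alpha}\sum_{l>n}r_lw_l$. Then
$f\in K_{\alpha}$ and $\hat f(k) = v_k$ for $k>n$. Hence $E^nK_{\alpha} = E^nK$.

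Every subspace is $F$-full, so Theorem \ref{th_def} applies to the lattice
$\{K_{\alpha} : \alpha\in\fr M\}$. It remains to note that
$K_{\alpha}^G = GH_{\alpha}$.
\end{proof}

We write $\cl L = \{H_{\alpha} : \alpha\in\fr M\}$. To prove that $\cl L$ is
strongly closed, we need a lemma.

\begin{lemma}\label{l_weak}
Let $\beta_n\in\fr M$ satisfy $m(\beta_n)\geq\theta>0$ for all $n$. After passing
to a subsequence, there are $g_n\in L^2(X)$, vanishing off $\beta_n$ and
orthogonal to all the $r_k$, that converge weakly to a non-zero function.
\end{lemma}
\begin{proof}
Choose $d$ with $(d+1)2^{-d}\leq\theta/2$, and write $X = \{-1,1\}^d\times X'$.
The set of $y\in X'$ for which the section of $\beta_n$ over $y$ has at least
$d+2$ points has measure at least $\theta/2$. There are only finitely many subsets
of $\{-1,1\}^d$. So, along a subsequence, there are a fixed set $S$ of $d+2$
points and measurable sets $\gamma_n\subseteq X'$, with measures bounded away from
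zero, such that $S\times\gamma_n\subseteq\beta_n$.

Let $h$ be a non-zero function on $\{-1,1\}^d$, supported on $S$ and orthogonal to
the $d+1$ functions $1,r_1,\dots,r_d$. Then $g_n = h\otimes\chi_{\gamma_n}$ is
orthogonal to every $r_k$. The sequence $(g_n)$ is bounded, and
$\sca{g_n,h\otimes 1}$ is bounded away from zero. Any weakly convergent
subsequence will do.
\end{proof}

\begin{theorem}\label{th_closed}
The Boolean lattice $\cl L$ is strongly closed, and $\alpha\mapsto P_{\alpha}$ is
a homeomorphism from $\fr M$ onto its set of projections.
\end{theorem}
\begin{proof}
A convergent sequence in $\fr M$ has a subsequence that converges almost
everywhere, and hence in order. By Lemma \ref{l_ord}, the injective map
$\alpha\mapsto P_{\alpha}$ is continuous. The strong topology is metrisable on the
projections of $H$. It therefore suffices to show that, if $P_{\alpha_n}$
converges strongly to a projection $Q$, then $(\alpha_n)$ has a subsequence
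convergent in $\fr M$.

We may assume that $\chi_{\alpha_n}\to w$ weak* in $L^{\infty}(X)$, where
$0\leq w\leq 1$. If $f\in QH$ then
$$\int(1-w)\|f(x)\|^2dm = \lim_n\int_{\alpha_n^c}\|f(x)\|^2dm
\leq\lim_n\|f - P_{\alpha_n}f\|_H^2 = 0.$$
Thus every element of $QH$ vanishes almost everywhere on $\{w<1\}$.

Suppose that $\beta = \{0<w<1\}$ is not null. Then
$m(\alpha_n\cap\beta)\to\int_{\beta}w\,dm>0$. Apply Lemma \ref{l_weak} to the sets
$\alpha_n\cap\beta$, and let $g\neq 0$ be the weak limit of the resulting functions
$g_n$. Fix a unit vector $v\in V$. The norms of $H$ and $K$ agree on
$\{f \in K : \hat f = 0\}$, so $g_nv\in H_{\alpha_n}$ and $g_nv\to gv$ weakly in
$H$. For every $h\in H$,
$$\sca{gv,h}_H = \lim_n\sca{g_nv,P_{\alpha_n}h}_H = \sca{gv,Qh}_H.$$
Hence $gv\in QH$. But $gv$ is non-zero and vanishes off $\beta\subseteq\{w<1\}$,
which is a contradiction.

It follows that $w = \chi_{\alpha}$ for some $\alpha$. Integrating
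$\chi_{\alpha_n}$ over $\alpha$ and over $\alpha^c$, we obtain
$m(\alpha_n\triangle\alpha)\to 0$.
\end{proof}

\begin{theorem}\label{th_alg}
The formula $(\pi(A)f)(x) = A(f(x))$ defines a completely isometric, weak*
homeomorphic algebra isomorphism $\pi$ from $\cl A$ onto $\Alg\cl L$.
\end{theorem}
\begin{proof}
If $A\in\cl A$ then $\dist(Av,N_k)\leq\|A\|\dist(v,N_k)$ for all $v$ and $k$.
Hence $\|\pi(A)\|\leq\|A\|$, and clearly $\pi(A)\in\Alg\cl L$. The constant
functions form an isometric copy of $V$ in $H$ on which $\pi(A)$ acts as $A$, so
$\pi$ is isometric. The same argument, applied to $V^n$ and the subspaces $N_k^n$,
shows that $\pi$ is completely isometric.

To prove surjectivity, let $T\in\Alg\cl L$ and put $T_1 = GTG^{-1}\in\cl B(K)$.
Here $G^{-1}$ is bounded on $K$. By (\ref{eq_perp}), $T_1^*$ leaves
$G^{-1}K_{\alpha^c}$ invariant whenever $m(\alpha)>0$. Choosing $\alpha$ with
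$0<m(\alpha)<1$ and writing $K = K_{\alpha} + K_{\alpha^c}$, we see that $T_1^*$
leaves $G^{-1}K$ invariant. By the Closed Graph Theorem, $S = GT_1^*G^{-1}$ is a
bounded operator on $K$. It leaves every $K_{\alpha}$ invariant, so it commutes
with all scalar multiplication operators. Therefore $S^*$ is multiplication by a
bounded, weakly measurable function $\varphi : X\to\cl B(V)$. Taking adjoints in
$G^{-1}S = T_1^*G^{-1}$ gives $S^*G^{-1} = G^{-1}T_1 = TG^{-1}$. In other words,
$$Tf = \varphi f, \qquad f\in H.$$

Let $w$ be a non-constant Walsh function and let $v\in V$. Let $k$ be larger than
all indices occurring in $w$, and such that $N_k = \{0\}$. The function
$f = wr_kv$ satisfies $\hat f = 0$, so $\|f\|_H = \|v\|$. On the other hand,
$\widehat{Tf}(k) = \int w\,\varphi v\,dm$. Hence
$$\sqrt k\,\Big\|\int w\,\varphi v\,dm\Big\|\leq\|T\|\|v\|.$$
Since $k$ can be arbitrarily large, the integral is zero. As $w$ and $v$ were
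arbitrary, $\varphi$ is almost everywhere equal to a constant $A\in\cl B(V)$.

Now let $v\in N_k$. Then $\|r_kv\|_H = \|v\|$, and so
$\sqrt k\,\dist(Av,N_k)\leq\|T\|\|v\|$. The subspace $N_k$ recurs with arbitrarily
large indices, so $Av\in N_k$. Thus $A\in\cl A$ and $T = \pi(A)$.

Finally, $\pi^{-1}$ is given by restriction to the constant functions. It is
therefore a weak* continuous surjective isometry between dual spaces, and hence a
weak* homeomorphism.
\end{proof}

The case $V = \bb C$, with $N_k = \{0\}$ for all $k$, is the space (\ref{eq_ex}).

\begin{corollary}\label{c_main}
There is a strongly closed Boolean algebra of subspaces of a separable infinite
dimensional Hilbert space that is transitive. In particular, strongly closed
Boolean algebras of subspaces need not be reflexive.
\end{corollary}

If $\cl A$ is any unital weak* closed operator algebra, its infinite ampliation is
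reflexive (see, for example, \cite[Lemma 1.0.4]{g}). This gives the following.

\begin{corollary}\label{c_all}
Every unital weak* closed algebra of operators on a separable Hilbert space is
completely isometrically and weak* homeomorphically isomorphic to $\Alg\cl L$ for
some strongly closed Boolean subspace lattice $\cl L\cong\fr M$.
\end{corollary}

\noindent{\bf Remark } Longstaff and Rosenthal \cite{lr} showed, using a pentagon,
that reflexivity is not invariant under lattice isomorphism. The lattice of
Corollary \ref{c_main} is isomorphic, by a map that is also a homeomorphism for the
strong topologies, to the reflexive lattice $\{L^2(\alpha) : \alpha\in\fr M\}$.
Thus the order and the topology together do not determine reflexivity, even for
strongly closed Boolean lattices.

\section{Connections with Maharam algebras}\label{s_mah}

A \emph{Maharam algebra} \cite{m} is a complete Boolean algebra $\fr B\neq\{0\}$
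carrying a monotone subadditive function $\nu : \fr B\to[0,\infty)$ that vanishes
only at $0$ and satisfies $\nu(a_n)\to 0$ whenever $a_n$ decreases to $0$. We equip
it with the metric $d(a,b) = \nu(a\triangle b)$, and call it \emph{separable} if
this metric space is separable. We write $a^c$ for the complement of $a$.

We will use the following standard facts (see \cite{bgj}, \cite{f}). Monotone
sequences converge to their suprema or infima, and $\nu(a_n)\to 0$ for every
disjoint sequence. The algebra satisfies the countable chain condition, so every
join or meet is that of a countable subfamily. If $\fr B$ is atomless, then $1$ has
finite partitions into elements of arbitrarily small submeasure.

Fix a separable Maharam algebra $(\fr B,\nu)$. We build a realisation of $\fr B$
from increasing families of subspaces, correcting joins and meets alternately. The
measure spaces $(\Omega,\mu)$ below have total mass at most $1$ and separable
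$L^2$-spaces, so that $\|\cdot\|_1\leq\|\cdot\|_2\leq\|\cdot\|_{\infty}$.

An operator $S$ on $L^2(\Omega)$ will be called \emph{$\ep$-small} if
$$|\sca{Sf,g}|\leq\ep\|f\|_1\|g\|_1, \qquad f,g\in L^2(\Omega).$$
In this case $\|Sf\|_{\infty}\leq\ep\|f\|_1$, $\|S\|\leq\ep$, and $S^*$ is
$\ep$-small. The product of an $\ep$-small and an $\ep'$-small operator is
$\ep\ep'$-small.

\begin{definition}
A \emph{system} over $\Omega$ is an increasing family $M = (M_a)_{a\in\fr B}$ of
subspaces of $L^2(\Omega)$ with $M_0 = \{0\}$ and $M_1 = L^2(\Omega)$. Its
\emph{dual} is the system $M^{\sharp}_a = (M_{a^c})^{\perp}$.

A function $x\in L^{\infty}(\Omega)$ is \emph{stable} for $M$ at $a$ if $x\in M_e$
for all $e$ in a neighbourhood of $a$. The system $M$ is \emph{regular} if, for
every $a$, the functions stable for $M$ at $a$ are dense in $M_a$, and those stable
for $M^{\sharp}$ at $a$ are dense in $M^{\sharp}_a$.
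\end{definition}

If $M$ is regular then so is $M^{\sharp}$. Moreover, $a\mapsto P_{M_a}$ is then
strongly continuous, as one sees by testing on stable functions.

\begin{lemma}\label{l_ext}
Let $M$ be a regular system over $\Omega$, let $0<\sigma\leq 1-\mu(\Omega)$ and let
$0<\ep\leq 1$. There exist a measure space $\Sigma$ of mass $\sigma$, an increasing
family $(\Sigma_a)_{a\in\fr B}$ of subsets of $\Sigma$ that is continuous in measure
and has $\Sigma_0 = \emptyset$ and $\Sigma_1 = \Sigma$, and $\ep$-small operators
$S_a$ on $L^2(\Omega\sqcup\Sigma)$ with $S_a^2 = 0$, such that
$$N_a = (I+S_a)\big(M_a\oplus L^2(\Sigma_a)\big)$$
is a regular system with the following properties.

(i) If $x$ is stable for $M$ (resp. $M^{\sharp}$) at $a$, there is $\tilde x$,
stable for $N$ (resp. $N^{\sharp}$) at $a$, with
$\|\tilde x - x\|_{\infty}\leq\ep\|x\|_2$.

(ii) If $a,b\neq 0$, $x$ is stable for $M$ at $a\vee b$, and $\eta>0$, then there
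are $p\in N_a$ and $q\in N_b$ with $\|x-p-q\|_2\leq\eta$ and
$\|p\|_1,\|q\|_1\leq 2\|x\|_{\infty}/\ep$.

(iii) If $\liminf_l\nu(a\setminus a_l)>0$, then some non-null subset of $\Sigma_a$
is disjoint from $\Sigma_{a_l}$ for all large $l$.
\end{lemma}
\begin{proof}
For $c$ in a fixed countable dense subset of $\fr B$ and rational $r$ with
$0<r\leq\nu(c)$, let
$$u_{c,r}(a) = \max\{0,\,1-\nu(c\setminus a)/r\}.$$
These functions are continuous and increasing, vanish at $0$, and equal $1$ at $1$.
For each ordered pair $(u,v)$ of them, put
$$C(u,v) = \{x : \|x\|_{\infty}\leq 1, \text{ and } x\in M_e \text{ whenever } u(e)>0 \text{ and } v(e)>0\}.$$
Choose a sequence of triples $(u_j,v_j,x_j)$ such that, for each pair $(u,v)$, the
$x_j$ with $(u_j,v_j) = (u,v)$ form a $\|\cdot\|_2$-dense subset of $C(u,v)$.

Let $\Sigma$ be the disjoint union of copies $I_j$ of $(0,1)$, where $I_j$ carries
$2^{-j}\sigma$ times Lebesgue measure. Let $I_j(a) = (0,u_j(a))\subseteq I_j$, and
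define $\Sigma_a$ and $S_a$ by
$$\Sigma_a\cap I_j = \big(0,\max\{u_j(a),v_j(a)\}\big), \qquad
S_af = \ep\sum_j x_j\int_{I_j(a)}f\,d\mu.$$
The operator $S_a$ is $\ep$-small. It vanishes on $L^2(\Omega)$, which contains its
range, so $S_a^2 = 0$ and
$$N_a = \{x+f+S_af : x\in M_a,\ f\in L^2(\Sigma_a)\}.$$

Let $a\leq b$ and $f\in L^2(\Sigma_a)$. The $j$-th term of $(S_b-S_a)f$ can be
non-zero only if $u_j(b)>u_j(a)$ and $v_j(a)>u_j(a)$. In that case $u_j(b)>0$ and
$v_j(b)>0$, so $x_j\in M_b$. Thus $(S_b-S_a)f\in M_b$, and $N_a\subseteq N_b$. It
follows that $N$ is a system.

We next prove regularity and (i). A function stable for $M$ at $a$ is also stable
for $N$ at $a$. Let $f$ be bounded and supported in a compact subset of
$\Sigma_a\cap I_j$ not containing the point $u_j(a)$. For $e$ near $a$ we have
$f\in L^2(\Sigma_e)$ and $S_ef = S_af$, so $f+S_af$ is stable for $N$ at $a$.
Functions of these two kinds span a dense subspace of $N_a$.

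For the dual system, note that
$$N_e^{\perp} = \{y+g : y\in L^2(\Omega)\ominus M_e,\ g\in L^2(\Sigma),\ g = -S_e^*y \text{ on }\Sigma_e\},$$
where $S_e^*y$ equals $\ep\sca{y,x_j}$ on $I_j(e)$ and vanishes off these
intervals. Suppose that $y\in L^{\infty}(\Omega)$ is orthogonal to $M_e$ whenever
$d(e,a)<2r$. Let $J$ be the set of $j$ such that $\sca{y,x_j}\neq 0$ and
$u_j(e_j)>0$ for some $e_j$ with $d(e_j,a)<r$. Let $g$ equal $-\ep\sca{y,x_j}$ on
$I_j$ for $j\in J$, and zero elsewhere. Then $\|g\|_{\infty}\leq\ep\|y\|_2$.

We claim that $y+g\in N_e^{\perp}$ whenever $d(e,a)<r$. If $j\notin J$, both $g$ and
$S_e^*y$ vanish on $I_j$. If $j\in J$ then $v_j(e) = 0$; otherwise we would have
$x_j\in M_{e\vee e_j}$ and $d(e\vee e_j,a)<2r$, contradicting $\sca{y,x_j}\neq 0$.
So $\Sigma_e\cap I_j = I_j(e)$, and $g = -S_e^*y$ on this set. The claim follows, and
with it (i).

A bounded function supported in a compact subset of the interior of
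$I_j\setminus\Sigma_a$ also lies in $N_e^{\perp}$ for all $e$ near $a$. Such
functions span a dense subspace of $L^2(\Sigma\setminus\Sigma_a)$. Together with the
functions $y+g$ above, they span a dense subspace of $N_a^{\perp}$. Hence $N$ is
regular.

(ii) We may assume that $\|x\|_{\infty} = 1$. Choose a rational $r>0$, with
$2r\leq\min\{\nu(a),\nu(b)\}$, such that $x\in M_e$ whenever $d(e,a\vee b)<4r$. By
monotonicity, $x\in M_e$ whenever $\nu((a\vee b)\setminus e)<4r$. Choose $c$ and $c'$
in the dense set with $d(c,a)<r$ and $d(c',b)<r$, and put $u = u_{c,r}$ and
$v = u_{c',r}$. Then $u(a)>0$, $v(b)>0$ and $x\in C(u,v)$. Pick $j$ with
$(u_j,v_j) = (u,v)$ and $\|x-x_j\|_2\leq\eta$.

If $v(a)>0$ then $x_j\in M_a$, and we take $p = x_j$, $q = 0$. The case $u(b)>0$ is
symmetric. Otherwise, let $f$ be the multiple of the indicator function of
$(0,\min\{u(a),v(b)\})\subseteq I_j$ that has integral $1/\ep$. Then $f$ is supported
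in $\Sigma_a\cap\Sigma_b$, $S_af = x_j$ and $S_bf = 0$. Take $p = x_j+f$ and $q = -f$.

(iii) Choose a rational $r>0$ with $\nu(a\setminus a_l)>2r$ for large $l$, and $c$ in
the dense set with $d(c,a)<r$. Take $j$ with $u_j = v_j = u_{c,r}$. Then $u_j(a)>0$,
while $u_j(a_l) = 0$ for large $l$. So $I_j(a)$ has the required property.
\end{proof}

\begin{theorem}\label{th_mah}
Every separable Maharam algebra $\fr B$ has a realisation $a\mapsto H_a$ on a
separable Hilbert space. It can be chosen so that, for every $a$ and every sequence
$(a_l)$ in $\fr B$,
\begin{itemize}
\item[(a)] if $\liminf\nu(a\setminus a_l)>0$, then
$\liminf\|P_{a_l}^{\perp}x\|>0$ for some $x\in H_a$;
\item[(b)] if $\liminf\nu(a_l\setminus a)>0$, then
$\liminf\|P_{a_l}y\|>0$ for some $y\in H_a^{\perp}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\ep_n = 100^{-n^2}$, and let $M^0$ be the zero system over
$\Omega_0 = \emptyset$. We define regular systems $M^n$ over
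$\Omega_n = \Omega_{n-1}\sqcup\Sigma^n$ by using Lemma \ref{l_ext} with
$\sigma = 2^{-n}$ and $\ep = \ep_n$. For odd $n$ we apply the lemma to $M^{n-1}$. For
even $n$ we apply it to $(M^{n-1})^{\sharp}$ and let $M^n$ be the dual of the result.

Passing to the dual replaces $S_a$ by $-S_{a^c}^*$, and $\Sigma_a$ by
$\Sigma\setminus\Sigma_{a^c}$. So, for every $n$,
$$M^n_a = (I+S^n_a)\big(M_a^{n-1}\oplus L^2(\Sigma_a^n)\big),$$
where $S_a^n$ is $\ep_n$-small and $\Sigma_a^n$ is increasing and continuous in $a$.
Property (i) of the lemma holds at every step. Property (ii) holds for $M^n$ when $n$
is odd, and for $(M^n)^{\sharp}$ when $n$ is even.

Let $\Omega = \bigcup_n\Omega_n$, extend each $S_a^n$ by zero to $L^2(\Omega)$, and set
$$L_a^n = M_a^n\oplus\bigoplus_{k>n}L^2(\Sigma_a^k), \qquad
R_a^n = \lim_{m\to\infty}(I+S_a^m)\cdots(I+S_a^{n+1}).$$
The operator $R_a^n-I$ is $3\ep_{n+1}$-small, and the subspace $H_a = R_a^nL_a^n$ does
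not depend on $n$. If $\|R-I\|\leq\delta\leq 1/2$ then $\|P_{RL}-P_L\|\leq 2\delta$
for every subspace $L$. Hence
\begin{equation}\label{eq_gap}
\|P_a - P_{L_a^n}\|\leq 6\ep_{n+1}, \qquad a\in\fr B,\ n\geq 0.
\end{equation}
It follows that $(H_a)$ is a system over $\Omega$ and that $a\mapsto P_a$ is strongly
continuous.

We show that $H_{a\vee b} = H_a\vee H_b$. Assume that $a,b\neq 0$, and let
$x\in H_{a\vee b}$ and $\eta>0$. Choose $n$ with $6\ep_{n+1}\|x\|_2<\eta$ and
$\|\chi_{\Omega\setminus\Omega_n}x\|_2<\eta$. By (\ref{eq_gap}) and regularity, there
is $z_n$, stable for $M^n$ at $a\vee b$, with $\|x-z_n\|_2<3\eta$. Repeated use of (i)
gives functions $z_m$, $m>n$, stable for $M^m$ at $a\vee b$, with
$$\|z_m-z_n\|_{\infty}\leq 4\ep_{n+1}\|z_n\|_2\leq 2\eta.$$
In particular, $C = \sup_m\|z_m\|_{\infty}$ is finite. For odd $m>n$, (ii) provides
$p\in M_a^m$ and $q\in M_b^m$ with
$$\|z_{m-1}-p-q\|_2\leq\eta, \qquad \|p\|_1,\|q\|_1\leq 2C/\ep_m.$$
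Now $R_a^mp\in H_a$ and $R_b^mq\in H_b$, and each differs from $p$, respectively $q$,
by at most $6C\ep_{m+1}/\ep_m$ in norm. Letting $m\to\infty$, we obtain
$\dist(x,H_a+H_b)\leq 6\eta$. Thus $x\in H_a\vee H_b$.

The dual system $(H_{a^c}^{\perp})$ is obtained from the systems $(M^n)^{\sharp}$ by
the same limiting procedure. The argument above, with even $m$, shows that it
preserves finite joins. Hence $H_{a\wedge b} = H_a\cap H_b$. By continuity and the
countable chain condition, $a\mapsto H_a$ preserves arbitrary joins and meets.

To prove (a), apply (iii) at the first step. It gives a unit vector $f\in L_a^0$ that
is orthogonal to $L^0_{a_l}$ for all large $l$. By (\ref{eq_gap}), the vector
$x = P_af$ satisfies $\|P_{a_l}^{\perp}x\|\geq 1-12\ep_1$ for large $l$. Statement (b)
follows in the same way from (iii) at the second step, applied to $a^c$ and $(a_l^c)$.

Taking $a_l = 0$ in (a) shows that $H_a\neq\{0\}$ for $a\neq 0$. If $a\not\leq b$, then
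$H_{a\setminus b}$ is a non-zero subspace of $H_a$ that meets $H_b$ trivially. So the
map $a\mapsto H_a$ is injective.
\end{proof}

\section{Transitive realisations}\label{s_tr}

In this section we deform the realisations of Theorem \ref{th_mah} into transitive
ones. The first step does not require distributivity.

\begin{proposition}\label{p_tr}
Let $\cl L$ be a subspace lattice on a non-zero Hilbert space $H$, and let $(M_l)$ be
a sequence in $\cl L$. Suppose that
\begin{itemize}
\item[(a)] every $M\in\cl L$ other than $\{0\}$ contains a vector $x$ with
$\liminf\|P_{M_l}^{\perp}x\|>0$;
\item[(b)] for every $M\in\cl L$ other than $H$ there is $y\in M^{\perp}$ with
$\liminf\|P_{M_l}y\|>0$.
\end{itemize}
Then $\cl L$ has a transitive realisation on a separable Hilbert space.
\end{proposition}
\begin{proof}
We may assume that $P_{M_l}\to W$ weakly. By (a) and (b), $P_M(I-W)\neq 0$ for
$M\neq\{0\}$, and $P_M^{\perp}W\neq 0$ for $M\neq H$. Replace $H$ by $H\otimes\ell^2$
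and each $M$ by $M\otimes\ell^2$. There is now a vector $\xi$ that is separating for
the ampliation of the original $\cl B(H)$. Let $p_l$ and $q_l$ be the normalisations of
$P_{M_l}\xi$ and $P_{M_l}^{\perp}\xi$, which are non-zero for large $l$. Weak lower
semicontinuity of the norm gives
\begin{equation}\label{eq_inf}
\liminf_k\|P_Mq_k\|>0 \ \ (M\neq\{0\}), \qquad
\liminf_k\|P_M^{\perp}p_k\|>0 \ \ (M\neq H).
\end{equation}
After passing to a subsequence, there are constants $0<c_l\leq 1$ such that
\begin{equation}\label{eq_cl}
\|P_{M_l}q_k\|\geq c_l \quad\text{and}\quad \|P_{M_l}^{\perp}p_k\|\geq c_l, \qquad k>l.
\end{equation}

Let $K = \bigoplus_{k\geq 0}H$, and let $\widehat M = \bigoplus_{k\geq 0}M$ for
$M\in\cl L$. Regard $p_k$ and $q_k$, $k\geq 1$, as vectors in the $k$-th summand. Let
$E_k$ and $F_k$ be the projections onto $\bb Cq_k$ and $\bb Cp_k$, respectively. Write
$K_l$ for the sum of the summands with index less than $l$. Choose pairs $(x_l,y_l)$ of
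orthogonal unit vectors in $K_l$ such that every pair of orthogonal unit vectors in $K$
is a cluster point of the sequence.

We define the numbers $t_l$, and hence the operator $G$ of Section \ref{s_gen}, by
recursion, starting from $t_0 = 1$ and $\eta_0 = 1/2$. The action of $G$ on $K_l$ depends
only on $t_1,\dots,t_{l-1}$. So, at stage $l$, we may set $f_l = G^{-1}x_l$ and
$g_l = Gy_l$. These are orthogonal vectors in $K_l$ of norm at most $t_{l-1}$. Define
$$D_lz = \sca{z,p_l}f_l - \sca{z,g_l}q_l, \qquad z\in K.$$
Both $f_l$ and $q_l$ are orthogonal to $p_l$ and to $g_l$, so $D_l^2 = 0$. Choose
$\delta_l>0$ so small that $\delta_l\|D_l\|\leq 2^{-l-1}\eta_{l-1}$ and
$l/\delta_l\geq t_{l-1}$, and put
$$t_l = \frac{l}{\delta_l}, \qquad \eta_l = \min\Big\{\eta_{l-1},\frac{c_l}{10\,l\,t_l^2}\Big\}.$$

For $l\geq 0$, let
$$U_l = \lim_{m\to\infty}(I+\delta_mD_m)\cdots(I+\delta_{l+1}D_{l+1}),$$
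and write $U = U_0$. Then $(U_l^*)^{-1}$ is the corresponding product of the operators
$I-\delta_kD_k^*$. Both $U_l$ and $(U_l^*)^{-1}$ are within $\eta_l$ of $I$. Since $D_k$
and $D_k^*$ vanish on the summands with index greater than $k$, we have $U = U_l$ and
$(U^*)^{-1} = (U_l^*)^{-1}$ on the summands with index greater than $l$. Moreover,
\begin{equation}\label{eq_U}
Up_l = U_l(p_l+\delta_lf_l), \qquad (U^*)^{-1}q_l = (U_l^*)^{-1}(q_l+\delta_lg_l).
\end{equation}

We check that Theorem \ref{th_def} applies to the lattice
$\{U\widehat M : M\in\cl L\}$. Suppose that $\|P_Mq_k\|\geq c>0$ for all $k>n$, and that
$\eta_n\leq c/2$. Define $R_0 : E^nK\to\widehat M$ by
$R_0q_k = P_{\widehat M}q_k/\|P_{\widehat M}q_k\|^2$. Then $\|R_0\|\leq 1/c$,
$E^nR_0 = I$ and $UR_0 = U_nR_0$. Hence $\|E^nUR_0-I\|\leq 1/2$, and
$$R = UR_0(E^nUR_0)^{-1} : E^nK\to U\widehat M$$
is a right inverse for $E^n$ of norm at most $3/c$. By (\ref{eq_inf}) and the fact that
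$\eta_n\to 0$, the subspace $U\widehat M$ is $E$-full for every $M\neq\{0\}$. In the same
way, $(U\widehat M)^{\perp} = (U^*)^{-1}\widehat M^{\perp}$ is $F$-full for every
$M\neq H$. Thus $M\mapsto\widetilde M = (U\widehat M)^G$ is a realisation of $\cl L$ on $K$.

We claim that
\begin{equation}\label{eq_near}
\dist(x_l,\widetilde M_l)\leq 2/l, \qquad \dist(y_l,\widetilde M_l^{\perp})\leq 2/l.
\end{equation}
By (\ref{eq_U}), $U\widehat M_l$ contains a vector $\delta_l^{-1}p_l+f_l+e$ with
$\|e\|\leq 2t_l\eta_l$. By (\ref{eq_cl}), the operator $R$ above exists for $M = M_l$,
$n = l$ and $c = c_l$. Put $e' = e-RE^le$. Then $\delta_l^{-1}p_l+f_l+e'\in U\widehat M_l$,
$E^le' = 0$ and $\|e'\|\leq 4\|e\|/c_l$. Therefore $e'\in\Dom G$ and
$\|Ge'\|\leq 8t_l^2\eta_l/c_l\leq 1/l$. Applying $G$, we find that
$$l^{-1}p_l+x_l+Ge'\in\widetilde M_l,$$
which gives the first inequality in (\ref{eq_near}). The second follows from
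(\ref{eq_perp}) by the same argument, with $G^{-1}$, $(U^*)^{-1}$, $F^l$, $q_l$ and $g_l$
in place of $G$, $U$, $E^l$, $p_l$ and $f_l$.

If $T\in\cl B(K)$ leaves every $\widetilde M_l$ invariant, then (\ref{eq_near}) gives
$\sca{Tx_l,y_l}\to 0$. Hence $\sca{Tx,y} = 0$ whenever $x\perp y$, and so $T$ is a scalar.
\end{proof}

The next lemma is a form of B. Veli\v{c}kovi\'c's theorem \cite{v} that atomless Maharam
algebras add splitting reals. We include a proof, based on Talagrand's inequality
\cite[Theorem 3.1.1]{tc}, which we use in the following form. Let $\bb P$ be the uniform
probability on $\{0,1\}^n$ and let $\cl S\subseteq\{0,1\}^n$ be non-empty. Let $h(s)$ be
the minimum, over $s',s''\in\cl S$, of the number of indices $i$ with
$s_i\notin\{s'_i,s''_i\}$. Then
\begin{equation}\label{eq_tal}
\bb P(h\geq k)\leq 2^{-k}\,\bb P(\cl S)^{-2}, \qquad k\in\bb N.
\end{equation}

\begin{lemma}\label{l_split}
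Every atomless Maharam algebra contains a sequence $(a_l)$ such that
$\liminf\nu(a\setminus a_l)>0$ and $\liminf\nu(a\wedge a_l)>0$ for every $a\neq 0$.
\end{lemma}
\begin{proof}
We first show that, for each non-empty finite set $\cl C$ of non-zero elements, there is
$b$ with
\begin{equation}\label{eq_half}
\nu(c\wedge b)\geq\nu(c)/5 \quad\text{and}\quad \nu(c\setminus b)\geq\nu(c)/5, \qquad c\in\cl C.
\end{equation}
Let $\theta = 1/(3|\cl C|)$ and choose $k$ with $2^{-k}\theta^{-2}<1/2$. Partition $1$
into elements $b_1,\dots,b_n$ with $2k\nu(b_i)<\nu(c)/5$ for all $i$ and all $c\in\cl C$.
For $s\in\{0,1\}^n$, let $b(s) = \bigvee\{b_i : s_i = 1\}$, and put
$$\cl S_c = \{s : \nu(c\wedge b(s))<\nu(c)/5\}.$$

Suppose that $\bb P(\cl S_c)\geq\theta$. By (\ref{eq_tal}), applied to $\cl S_c$, there is
$s$ with $h(s)<k$ and $h(1-s)<k$. Then $1 = b(s)\vee b(1-s)$ is covered by four elements
$b(s')$ with $s'\in\cl S_c$, together with fewer than $2k$ of the $b_i$. Subadditivity
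gives $\nu(c)<\nu(c)$, which is absurd. Thus $\bb P(\cl S_c)<\theta$ for every $c$, and
there is $s$ such that neither $s$ nor $1-s$ belongs to any $\cl S_c$. The element
$b = b(s)$ satisfies (\ref{eq_half}).

Now choose $a_l$ recursively to satisfy (\ref{eq_half}), where $\cl C$ consists of the
non-zero elements of the subalgebra generated by $a_1,\dots,a_{l-1}$. Suppose that
$a\neq 0$ and $\liminf\nu(a\setminus a_l) = 0$. Choose $l_1<l_2<\cdots$ with
$\sum_j\nu(a\setminus a_{l_j})<\nu(a)/2$, and let $c_j = a_{l_1}\wedge\dots\wedge a_{l_j}$.
Then $\nu(c_j)\geq\nu(a)/2$. The elements $c_j\setminus a_{l_{j+1}}$ are pairwise disjoint
and have submeasure at least $\nu(a)/10$, which is impossible. The same argument applies
to the sequence $(a_l^c)$.
\end{proof}

\begin{theorem}\label{th_tr}
Every atomless separable Maharam algebra has a transitive realisation on a separable
Hilbert space.
\end{theorem}
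\begin{proof}
Take the realisation of Theorem \ref{th_mah} and the sequence $(a_l)$ of Lemma
\ref{l_split}. Then $\liminf\nu(a\setminus a_l)>0$ for $a\neq 0$, and
$\liminf\nu(a_l\setminus a)>0$ for $a\neq 1$. So the subspaces $M_l = H_{a_l}$ satisfy the
hypotheses of Proposition \ref{p_tr}.
\end{proof}

Talagrand \cite[Theorem 1.2]{t} constructed a Maharam algebra that carries no non-zero
countably additive measure, and so has no atoms. It is the metric completion of a countable
algebra, hence separable. On a commutative Boolean subspace lattice, every non-zero vector
$x$ defines a non-zero countably additive measure $M\mapsto\|P_Mx\|^2$. We conclude:

\begin{corollary}
There is a transitive Boolean subspace lattice on a separable Hilbert space that is not
isomorphic to any commutative subspace lattice.
\end{corollary}

\section{Converse results}\label{s_conv}

It remains to show that no other Boolean algebras occur. The \emph{sequential topology} of
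a complete Boolean algebra is the finest topology in which every order convergent sequence
converges to its order limit. B. Balcar, W. G{\l}\'owczy\'nski and T. Jech
\cite[Theorem 5.1]{bgj} proved that a complete Boolean algebra is a Maharam algebra if and
only if it satisfies the countable chain condition and its sequential topology is Hausdorff.

\begin{proposition}\label{p_conv}
If a complete Boolean algebra $\fr B\neq\{0\}$ has a realisation $a\mapsto H_a$ on a
separable Hilbert space $H$, then it is a separable Maharam algebra.
\end{proposition}
\begin{proof}
Let $(\xi_i)$ be an orthonormal basis of $H$ and put
$\rho(a) = \sum_i2^{-i}\|P_a\xi_i\|^2$. The function $\rho$ is strictly increasing, so
$\fr B$ has no strictly increasing chain of length $\omega_1$. Hence it satisfies the
countable chain condition. By Lemma \ref{l_ord}, the sequential topology is finer than the
Hausdorff topology induced by $a\mapsto P_a$. Thus $\fr B$ is a Maharam algebra.

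To prove separability, choose an increasing sequence $(\fr D_k)$ of countable subalgebras
such that, under the map $a\mapsto(P_{e\vee a})_{e\in\fr D_k}$, the image of $\fr D_{k+1}$
is dense in that of $\fr B$. This is possible because a countable power of the set of
projections, with the strong topology, is separable and metrisable. Let
$\fr D = \bigcup_k\fr D_k$, and fix $a\in\fr B$. A diagonal argument gives $a_n\in\fr D$
such that
$$P_{e\vee a_n}\to P_{e\vee a} \ \text{ strongly, for every } e\in\fr D.$$

Let $e\in\fr D$, and let $Z$ be a weak cluster point of the projections
$P_{(e\vee a_n)\setminus a}$. Then $0\leq Z\leq P_{e\vee a}$ and $Z\leq P_{a^c}$. So the
range of $Z$ lies in $H_{e\vee a}\cap H_{a^c} = H_{e\setminus a}$, and
$Z\leq P_{e\setminus a}$. It follows that
$$\limsup_n\rho((e\vee a_n)\setminus a)\leq\rho(e\setminus a), \qquad e\in\fr D.$$
Given $k\in\bb N$, we can therefore choose $n_1<n_2<\cdots$ recursively so that
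$$\rho\big((a_{n_1}\vee\dots\vee a_{n_j})\setminus a\big)<1/k, \qquad j\in\bb N.$$
Let $b_k = \bigvee_ja_{n_j}$. Then $\rho(b_k\setminus a)\leq 1/k$ by Lemma \ref{l_ord}.
Also $b_k\geq a$, since $P_{b_k}\geq P_{a_{n_j}}$ for all $j$ and $P_{a_{n_j}}\to P_a$.
Hence $a = \bigwedge_kb_k$.

The metric closure of $\fr D$ is a subalgebra that is closed under countable joins and
meets. It therefore contains $a$, and $\fr B$ is separable.
\end{proof}

\begin{theorem}\label{th_class}
Let $\fr B$ be a complete Boolean algebra with more than two elements.

(i) $\fr B$ is isomorphic to a subspace lattice on a separable Hilbert space if and only if
it is a separable Maharam algebra.

(ii) $\fr B$ is isomorphic to a transitive subspace lattice on a separable Hilbert space if
and only if it is an atomless separable Maharam algebra.
\end{theorem}
\begin{proof}
Part (i) follows from Theorem \ref{th_mah} and Proposition \ref{p_conv}. In view of Theorem
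\ref{th_tr}, for (ii) we need only show that no realisation is transitive when $\fr B$ has
an atom $a$. Choose non-zero vectors $x\in H_a$ and $y\in H_{a^c}^{\perp}$, and let
$Tz = \sca{z,y}x$. For $b\in\fr B$, either $b\geq a$ and $TH_b\subseteq H_a\subseteq H_b$,
or $b\leq a^c$ and $TH_b = \{0\}$. So the rank one operator $T$ leaves the lattice
invariant. It is not a scalar, because the space has dimension greater than one.
\end{proof}

\noindent{\bf Remark } The realisations in Sections \ref{s_mah} and \ref{s_tr} are not
claimed to be strongly closed. By Section \ref{s_sc}, the atomless separable measure algebra
has a transitive realisation that is strongly closed. We do not know whether a Maharam
algebra that is not a measure algebra can have a strongly closed realisation.

\end{document}
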